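\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Osculation and virtual specialness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wise's theorem that non-compact finite-volume hyperbolic $3$--manifolds have virtually compact special fundamental groups. Like the proof of Groves and Manning, it starts from the cubulation of Cooper and Futer and from Agol's theorem that Kleinian groups are LERF. From there it needs neither Dehn filling nor separability of double cosets. Instead we play ping-pong in the cube complex with the stabilizers of two osculating hyperplanes.
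\end{abstract}

\maketitle

\section{Introduction}

The special cube complexes of Haglund and Wise \cite{HW08} underlie much of what is known about finite covers of hyperbolic $3$--manifolds. To find a special finite cover of a cube complex one has to remove four kinds of bad behavior of hyperplanes. Three of them involve only one hyperplane, and are easily removed if the fundamental group is LERF. The fourth is inter-osculation, in which two hyperplanes cross in one place and osculate in another.

The usual way to remove an inter-osculation is to prove that the product of the stabilizers of two \emph{crossing} hyperplanes is separable \cite[Theorem 9.19]{HW08}. For a manifold with cusps this is delicate. Two crossing surfaces may enter a cusp with different slopes, and then their groups contain independent commuting elements, whichever finite-index subgroups one passes to.

In this paper we work at the place where the two hyperplanes \emph{osculate}. There their lifts to the universal cover are disjoint, so the corresponding surfaces cannot meet a horoball with different slopes, and the difficulty does not arise. This leads to a short proof of the following theorem.

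\begin{thmA}[Wise {\cite[Theorem 17.14]{Wise}}]\label{t:VS}
The fundamental group of any non-compact finite-volume hyperbolic $3$--manifold is virtually compact special.
\end{thmA}

Compact special groups embed in right-angled Artin groups \cite{HW08}, so Agol's fibering criterion \cite{AgolRFRS} gives the familiar consequence.

\begin{corA}\label{c:VF}
Every non-compact finite-volume hyperbolic $3$--manifold is finitely covered by a surface bundle over the circle.
\end{corA}

We deduce Theorem \ref{t:VS} from a criterion which makes no hyperbolicity assumption. Say that two osculating hyperplanes form a \emph{toral osculation} if some element stabilizing the first and some element stabilizing the second together generate $\bZ^2$.

\begin{thmA}\label{t:criterion}
Suppose that a LERF group $G$ acts freely and cocompactly on a CAT$(0)$ cube complex $X$, with no toral osculations. Then $G$ has a finite-index subgroup $G_0$ so that $G_0\backslash X$ is special.
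\end{thmA}

\subsection{On earlier proofs}

Wise obtained Theorem \ref{t:VS} from his theory of quasiconvex hierarchies. Groves and Manning \cite[Theorem A]{GM} gave a second proof, beginning with two results: the cubulation of Cooper and Futer (Theorem \ref{t:CF} below) and the LERF property for Kleinian groups (Theorem \ref{t:LERF}). The remaining work in their proof is to separate double cosets. For this they develop $H$--wide Dehn fillings, show that suitable fillings preserve relative quasiconvexity and keep a given element out of a double coset, and then apply orbifold Dehn surgery and Minasyan's theorem on hyperbolic groups \cite{Minasyan}. One can now also finish by quoting general theorems about relatively hyperbolic groups, either on virtual specialness \cite{Reyes, GM22} or on double cosets \cite[Corollary 1.4]{MM}. Each of these has a long proof of its own.

We begin with the same two results, and replace all of the remaining work by Lemma \ref{l:grid} and Propositions \ref{p:pingpong} and \ref{p:cross}. Their proofs use only basic facts about cube complexes and $\bH^3$. The only constant in the ping-pong is the number of vertices of the quotient complex. We do not reprove the general filling results of \cite{GM}, which have other uses.

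Several ingredients have precedents. Combining deep finite-index subgroups of two given subgroups, and then separating the group they generate, is an idea going back to Gitik \cite{Gitik} (see also \cite{Minasyan}). For hyperbolic $G$, Theorem \ref{t:criterion} is due to Haglund and Wise \cite[Section 8]{HW08}. Mart\'inez-Pedroza and Sisto \cite{MPS} extended Gitik's method to relatively quasiconvex subgroups with \emph{compatible parabolics} (see also \cite[Corollary 1.6]{MM}), and our hypothesis is a cubical relative of theirs. The point here is that it needs to hold only for osculating pairs. Lemma \ref{l:grid} has the form of Behrstock's inequality \cite{Behrstock}. Its proof uses the known principle that product regions give commuting elements when hyperplanes do not self-intersect or self-osculate; see Shepherd \cite[Section 3]{Shepherd}. We prove what we need directly.

\subsection{Outline}

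Section \ref{s:background} fixes notation and records two standard consequences of separability. In Section \ref{s:toral} we show that, at a non-toral osculation, no vertex projects far from the osculation in both hyperplanes. Section \ref{s:pingpong} contains the ping-pong argument and the proof of Theorem \ref{t:criterion}. In Section \ref{s:application} we check that the Cooper--Futer complex has no toral osculations, and conclude Theorem \ref{t:VS}.

\section{Background}\label{s:background}

Let $X$ be a CAT$(0)$ cube complex. Distances and geodesics between vertices are taken in the $1$--skeleton. The complement of a hyperplane $H$ has two components, its \emph{sides}. The \emph{carrier} $N(H)$ is the union of the closed cubes meeting $H$. Distinct hyperplanes \emph{cross} if they intersect, and \emph{osculate} if they are disjoint but their carriers intersect. We use the following standard facts (see \cite{Sageev, Chepoi, HW08}).

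\begin{enumerate}
\item The distance between two vertices is the number of hyperplanes which separate them.
\item Distinct edges at a vertex are dual to distinct hyperplanes. These hyperplanes cross if and only if the edges span a square.
\item Any three vertices $x,y,z$ have a \emph{median} $m(x,y,z)$. This vertex lies on the side of each hyperplane which contains at least two of $x,y,z$, and so it lies on a geodesic between any two of them.
\item Carriers are convex. If $Y$ is a nonempty convex subcomplex, then each vertex $x$ has a unique nearest vertex $\pi_Y(x)$ in $Y$, and $\pi_Y(x)$ lies on a geodesic from $x$ to any given vertex of $Y$.
\end{enumerate}

Throughout, $G$ acts freely and cocompactly on $X$. Thus $X$ is locally finite and $G$ is torsion-free. There are finitely many orbits of hyperplanes, and of ordered pairs of osculating hyperplanes. The stabilizer $G_H$ of a hyperplane $H$ acts cocompactly on $N(H)$, so it is finitely generated.

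The quotient $G\backslash X$ is \emph{special} if its hyperplanes are embedded and two-sided, none directly self-osculates, and no two inter-osculate \cite[Section 3]{HW08}. Lifting these configurations to $X$, one sees that the following conditions are sufficient.

\begin{enumerate}
\item[(S1)] If $H$ is a hyperplane, $g\in G$, and $N(H)\cap gN(H)\neq\emptyset$, then $g$ preserves $H$ and each of its sides.
\item[(S2)] If $H$ and $K$ osculate, then no $G$--translate of $K$ crosses $H$.
\end{enumerate}

Indeed, (S1) excludes self-intersecting, one-sided and self-osculating hyperplanes, and (S2) excludes inter-osculation. Both conditions pass to subgroups. A group is \emph{virtually compact special} if some finite-index subgroup is the fundamental group of a compact special cube complex.

A group is \emph{LERF} if each finitely generated subgroup is an intersection of finite-index subgroups. This property also passes to subgroups. We use it only through the next lemma.

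\begin{lemma}\label{l:separate}
Suppose that $G$ is LERF, that $J\le G$ is finitely generated, and that $r\ge 0$. Let $Y$ and $Z$ be subcomplexes of $X$, each of which is invariant and cocompact under some subgroup of $J$. Then $J$ is contained in a finite-index subgroup $G'\le G$ so that
\[ d(Y,gZ)>r \quad\text{for all } g\in G'\smallsetminus J. \]
\end{lemma}

\begin{proof}
Choose finite sets of vertices $Y_0\subseteq Y$ and $Z_0\subseteq Z$ whose $J$--translates contain all the vertices of $Y$ and $Z$, respectively. The set $F=\{h\in G\mid d(Y_0,hZ_0)\le r\}$ is finite, so there is a finite-index subgroup $G'$ which contains $J$ and misses $F\smallsetminus J$. If $g\in G'$ and $d(Y,gZ)\le r$, then $g\in JhJ$ for some $h\in F$. This $h$ lies in $G'$, hence in $J$, and so $g\in J$.
\end{proof}

\begin{lemma}\label{l:S1}
If $G$ is LERF, then some finite-index subgroup of $G$ satisfies \textup{(S1)}.
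\end{lemma}

\begin{proof}
For one hyperplane $H$ in each orbit, apply Lemma \ref{l:separate} with $Y=Z=N(H)$ and $r=0$, taking $J$ to be the subgroup of $G_H$ which preserves each side of $H$. Any finite-index normal subgroup of $G$ contained in all the resulting subgroups satisfies (S1).
\end{proof}

\section{Toral osculations}\label{s:toral}

\begin{definition}
A pair of osculating hyperplanes $H,K$ is a \emph{toral osculation} if there are $a\in G_H$ and $b\in G_K$ so that $\langle a,b\rangle\cong\bZ^2$.
\end{definition}

\begin{example}
Attach two annuli to a square torus, gluing one boundary circle of the first to the meridian and one boundary circle of the second to the longitude. The core curves of the annuli have lifts which form a toral osculation in the universal cover.
\end{example}

In the example, the two hyperplanes run along perpendicular sides of arbitrarily large square grids. The proof of the next lemma shows that, conversely, one large enough grid makes an osculation toral.

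\begin{lemma}\label{l:grid}
Suppose that $G$ satisfies \textup{(S1)}, and let $R$ be the number of vertices of $G\backslash X$. Let $H$ and $K$ be osculating hyperplanes, and write $U=N(H)$, $V=N(K)$ and $W=U\cap V$. If some vertex $x$ satisfies both
\[ d(\pi_U(x),W)\ge R \quad\text{and}\quad d(\pi_V(x),W)\ge R, \]
then the osculation is toral.
\end{lemma}

\begin{proof}
Let $u=\pi_U(x)$, $v=\pi_V(x)$ and $w=\pi_W(x)$. For a vertex $y$, let $S(y)$ be the set of hyperplanes separating $y$ from $w$. Each of $u$ and $v$ lies on a geodesic from $x$ to $w$, so $S(u)$ and $S(v)$ are subsets of $S(x)$. They are disjoint. Indeed, $m=m(u,v,w)$ lies in $U\cap V=W$ by convexity, and $S(m)=S(u)\cap S(v)$. Thus $d(x,m)=d(x,w)-\#S(m)$, and the choice of $w$ forces $S(m)=\emptyset$.

Let $w=u_0,u_1,\ldots,u_R$ be the first vertices of a geodesic from $w$ to $u$, and let $H_i$ be the hyperplane separating $u_{i-1}$ from $u_i$. Define $v_0,\ldots,v_R$ and $K_1,\ldots,K_R$ in the same way using $v$. By convexity $u_i\in U$ and $v_j\in V$. By the first paragraph, the $H_i$ and $K_j$ are $2R$ distinct elements of $S(x)$. Therefore the vertices $z_{i,j}=m(u_i,v_j,x)$ satisfy
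\[ S(z_{i,j})=\{H_1,\ldots,H_i,K_1,\ldots,K_j\} \qquad (0\le i,j\le R). \]
They form a grid: $z_{i,0}=u_i$ and $z_{0,j}=v_j$, an edge dual to $H_i$ joins $z_{i-1,j}$ to $z_{i,j}$, and an edge dual to $K_j$ joins $z_{i,j-1}$ to $z_{i,j}$.

There are only $R$ orbits of vertices, so there are $a,b\in G$ and indices $p<p'$ and $q<q'$ with
\[ au_p=u_{p'} \quad\text{and}\quad bv_q=v_{q'}. \]
The elements $a$ and $b$ are nontrivial, and (S1) gives $a\in G_H$ and $b\in G_K$.

Suppose that $az_{p,j-1}=z_{p',j-1}$, as is the case for $j=1$. Both $z_{p,j-1}$ and $z_{p',j-1}$ lie in $N(K_j)$, so $aK_j=K_j$ by (S1). Each of these two vertices meets only one edge dual to $K_j$, and hence $az_{p,j}=z_{p',j}$. By induction, and by the symmetric argument for $b$, we have
\[ aK_j=K_j,\qquad az_{p,j}=z_{p',j},\qquad bH_i=H_i,\qquad bz_{i,q}=z_{i,q'} \]
for all $i$ and $j$. Put $z=z_{p,q}$. Then $abz=z_{p',q'}=baz$, and since the action is free, $ab=ba$.

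As $G$ is torsion-free, it remains only to rule out a relation $a^k=b^l\neq 1$. Given one, choose a hyperplane $L$ separating $z$ from $a^kz=b^lz$. These two vertices are joined by a path made of $\langle a\rangle$--translates of the segment $z_{p,q},\ldots,z_{p',q}$, so $L=a^sH_i$ for some $s$ and $i$. In the same way $L=b^tK_j$ for some $t$ and $j$. But then
\[ H_i=b^{-t}a^{-s}L=a^{-s}b^{-t}L=K_j, \]
a contradiction. Thus $\langle a,b\rangle\cong\bZ^2$.
\end{proof}

\section{Removing inter-osculations}\label{s:pingpong}

In this section we prove Theorem \ref{t:criterion}. Lemma \ref{l:grid} supplies the two disjoint sets needed for ping-pong.

\begin{proposition}\label{p:pingpong}
Suppose that $G$ is LERF and satisfies \textup{(S1)}. Suppose that $H$ and $K$ osculate, and that the osculation is not toral. Then there is a finite-index subgroup $G''\le G$ so that no $G''$--translate of $K$ crosses $H$.
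\end{proposition}

\begin{proof}
Let $U$, $V$, $W$ and $R$ be as in Lemma \ref{l:grid}. By that lemma, the sets of vertices
\[ P=\{x\mid d(\pi_U(x),W)\ge R\} \quad\text{and}\quad Q=\{x\mid d(\pi_V(x),W)\ge R\} \]
are disjoint. If $x\in V$, then $\pi_U(x)$ lies on a geodesic from $x$ to a vertex of $W$. This geodesic stays in $V$, so $\pi_U(x)\in W$. Hence $V\cap P=\emptyset$, and by symmetry $U\cap Q=\emptyset$.

Let $C=G_H\cap G_K$. By (S1), an element of $G$ which takes a vertex of $W$ into $W$ belongs to $C$. So $C$ acts cocompactly on the convex subcomplex $W$, and in particular is finitely generated. Lemma \ref{l:separate} gives a finite-index subgroup $G'\le G$ containing $C$, with $d(W,gW)>2R$ for all $g\in G'\smallsetminus C$. Set
\[ A=G'\cap G_H,\qquad B=G'\cap G_K,\qquad J=\langle A,B\rangle. \]
If $a\in A\smallsetminus C$ and $x\notin P$, then $\pi_U(ax)=a\pi_U(x)$ is within $R$ of $aW$, and so is further than $R$ from $W$. Thus
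\begin{equation}\label{e:ping}
ax\in P \quad\text{whenever } a\in A\smallsetminus C \text{ and } x\notin P,
\end{equation}
and symmetrically
\begin{equation}\label{e:pong}
bx\in Q \quad\text{whenever } b\in B\smallsetminus C \text{ and } x\notin Q.
\end{equation}

We claim that no $J$--translate of $K$ crosses $H$. Write $g\in J$ as
\[ g=a_0\,(b_1a_1)\cdots(b_na_n)\,b_{n+1} \qquad (a_i\in A,\ b_i\in B), \]
with $n\ge 0$ minimal. Since $C=A\cap B$, minimality implies that $a_i,b_i\notin C$ for $1\le i\le n$. Let $h=(b_1a_1)\cdots(b_na_n)$. As $a_0$ preserves $H$ and $b_{n+1}$ preserves $K$, it suffices to show that $hK$ does not cross $H$. If $n=0$, this holds because $H$ and $K$ osculate. If $n\ge 1$, then starting from $V\cap P=\emptyset$ and applying \eqref{e:ping} and \eqref{e:pong} alternately, we find that every vertex of $hV$ lies in $Q$. So $hV$ is disjoint from $U$, and the claim follows.

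The groups $A$ and $B$ act cocompactly on $U$ and $V$, respectively, so $J$ is finitely generated. By Lemma \ref{l:separate} again, there is a finite-index subgroup $G''\le G$ so that $U\cap gV=\emptyset$ for all $g\in G''\smallsetminus J$. Together with the claim, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:criterion}]
The hypotheses pass to finite-index subgroups, so by Lemma \ref{l:S1} we may assume that $G$ satisfies (S1). Apply Proposition \ref{p:pingpong} to one ordered pair of osculating hyperplanes from each orbit, and let $G_0$ be a finite-index normal subgroup of $G$ contained in all the resulting subgroups. Then $G_0$ satisfies (S2) for the chosen pairs, and by normality for all their translates. It also satisfies (S1), so $G_0\backslash X$ is special.
\end{proof}

\section{Application to cusped hyperbolic \texorpdfstring{$3$}{3}--manifolds}\label{s:application}

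In this section $M=G\backslash\bH^3$ is an orientable, non-compact, finite-volume hyperbolic $3$--manifold. Here are the two results we quote.

\begin{theorem}[{\cite[Corollary 9.4]{VH}}]\label{t:LERF}
The group $G$ is LERF.
\end{theorem}

This does not depend on Theorem \ref{t:VS}. It follows from Agol's theorem for closed manifolds by a reduction of Manning and Mart\'inez-Pedroza \cite{MMP}, which uses Dehn filling but not the $H$--wide fillings of \cite{GM}.

\begin{theorem}[{\cite[Corollary 1.3]{CF}}]\label{t:CF}
There is a finite collection of immersed quasi-Fuchsian surfaces in $M$ so that the action of $G$ on the dual CAT$(0)$ cube complex $X$ is free and cocompact.
\end{theorem}

The word `dual' refers to Sageev's construction \cite{Sageev}; see \cite[Section 1]{BW} for a summary. Each hyperplane $H$ of $X$ comes from a coset of one of the surface groups, together with a partition of $G$ into two sets, neither of which lies in a bounded neighborhood of the coset. The group $G_H$ is commensurable with the corresponding conjugate of the surface group. The natural orbit map $G\to X$ takes the two sets to the two sides of $H$, and it is a quasi-isometry by Theorem \ref{t:CF}. Thus every hyperplane $H$ has the following properties, which are all that we use of the construction.

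\begin{enumerate}
\item[(D1)] The group $G_H$ is geometrically finite, and its limit set is a Jordan curve.
\item[(D2)] Neither side of $H$ lies in a bounded neighborhood of $H$.
\end{enumerate}

The next result expresses the fact that two surfaces which meet a horoball with different slopes must cross.

\begin{proposition}\label{p:cross}
Let $H$ and $K$ be hyperplanes of $X$. If $a\in G_H$ and $b\in G_K$ generate a copy of $\bZ^2$, then $H$ and $K$ cross. In particular, $X$ has no toral osculations.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the limit set of $G_H$, and let $D^+$ and $D^-$ be the components of $\partial\bH^3\smallsetminus\Lambda$. We first make the routine check that these two disks correspond to the two sides of $H$.

Let $\Omega\subset\bH^3$ be the complement of a $G$--invariant family of open horoballs with disjoint closures, one at each parabolic fixed point, so that $G\backslash\Omega$ is compact. Fix a vertex $o$ of a $G$--invariant triangulation of $\Omega$. Since $X$ is contractible, there is a continuous $G$--equivariant map $f\co\Omega\to X$ with $f(o)\in K$. This map is proper, so $G_H$ acts cocompactly on $f^{-1}(H)$. Therefore, for some $r$, the closed $r$--neighborhood $Y$ of the convex hull of $\Lambda$ contains $f^{-1}(H)$. By geometric finiteness, $G_H$ acts cocompactly on $Y\cap\Omega$ (see \cite{Bowditch}), so $f(Y\cap\Omega)$ lies in a bounded neighborhood of $H$.

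Call an open half-space $\Pi\subset\bH^3$ \emph{good} if it misses $Y$. The set $Y$ is closed and convex, and accumulates at infinity exactly on $\Lambda$. So the good half-spaces cover $\bH^3\smallsetminus Y$, and the union of their open disks at infinity is $D^+\cup D^-$. For any open half-space $\Pi$, the set $\Pi\cap\Omega$ is nonempty and path-connected: a horosphere which meets $\Pi$ does so in a connected set, so a geodesic segment joining two points of $\Pi\cap\Omega$ can be rerouted around each horoball without leaving $\Pi$. Hence, if $\Pi$ is good, $f(\Pi\cap\Omega)$ lies in a single side $\sigma(\Pi)$ of $H$.

Two good half-spaces with overlapping disks contain a common half-space, so they determine the same side. As $D^\pm$ is connected, $\sigma$ takes a single value $\sigma^\pm$ on the good half-spaces whose disks lie in $D^\pm$. If $\sigma^+=\sigma^-$, then all points of $f(\Omega)$ on the other side of $H$ lie in $f(Y\cap\Omega)$, and so are boundedly close to $H$. This contradicts (D2), because $X$ lies in a bounded neighborhood of $f(\Omega)$. Thus $\sigma^+\neq\sigma^-$.

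Now consider $a$ and $b$. They generate a rank two parabolic group, so we may choose upper half-space coordinates in which $a(z)=z+1$ and $b(z)=z+\tau$. After inverting $b$ if necessary, $\im\tau>0$. We have $\infty\in\Lambda$, and $\Lambda\smallsetminus\{\infty\}$ is an $a$--invariant topological line. It projects to an essential simple closed curve in the cylinder $\bC/\langle a\rangle$, which separates the two ends of the cylinder. So the line lies in a strip $|\im z|\le c$, and the two complementary half-planes lie in different components of $\partial\bH^3\smallsetminus\Lambda$. The convex hull of $\Lambda$ lies in the vertical slab over this strip.

Let $\Pi$ be a Euclidean open half-ball centered on $\bC$ and containing $o$. The half-spaces $b^{n}\Pi$ and $b^{-n}\Pi$ have bounded Euclidean height, so their hyperbolic distances from the slab tend to infinity with $n$. For large $n$ they are therefore good, and their disks lie on opposite sides of the strip. Since $\sigma^+\neq\sigma^-$, the points $b^nf(o)$ and $b^{-n}f(o)$ lie on opposite sides of $H$. Both belong to $K$, so $K$ crosses $H$.
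\end{proof}

\begin{proof}[Proof of Theorem \ref{t:VS}]
After passing to a double cover if necessary, we may assume that the manifold is orientable. Its fundamental group $G$ is LERF by Theorem \ref{t:LERF}, and acts freely and cocompactly on the cube complex $X$ of Theorem \ref{t:CF}. By Proposition \ref{p:cross} there are no toral osculations. Theorem \ref{t:criterion} now gives a finite-index subgroup $G_0\le G$ for which $G_0\backslash X$ is a compact special cube complex, with fundamental group $G_0$.
\end{proof}

\end{document}
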